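\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{\bf Directional decomposition for the wave equation with laterally
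measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the square-root one-way wave equations are asymptotically exact
at high frequency in acoustic media without any lateral regularity. The
coefficients are bounded and measurable in the lateral variables, in any
dimension, and continuously differentiable in the principal direction (depth).
The approximation holds as long as the wave does not become horizontal, and
always up to the first time at which a ray could turn. If the depth derivatives
of the coefficients are H\"older continuous of order $\alpha\le3/4$, the error
at frequency $\la$ is $O(\la^{-\alpha})$. This rate is optimal, and under mere
Lipschitz dependence on depth the approximation fails. The result supplies the
directional decomposition for non-smooth media that was left open by de Hoop,
H\"ormann and Oberguggenberger, and it separates the effects of lateral and of
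vertical roughness on measured waves.
\end{abstract}

\section{Introduction}

One-way wave equations replace the wave equation by two first order evolution
equations in a preferred space direction, called depth. They underlie
wave-equation migration in seismology, the parabolic equation method in ocean
acoustics and beam propagation in optics. Their narrow-angle limits are the
paraxial equations of Schr\"odinger type. In a smooth medium their use rests on
a theorem: as long as no ray becomes horizontal, one-way solutions reproduce
the true wave up to smoother terms (cf.\ \cite{Taylor,Stolk}).

De Hoop, H\"ormann and Oberguggenberger \cite{dHHO} solved a paraxial equation
with coefficients of class $C^1$ in depth and $H^{1+r}$ in at most two lateral
variables. They were motivated by seismic waves that travel along the rough
$D''$ layer at the base of the mantle and are scattered transversally by it.
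They also pointed out \cite[Remark 1.1]{dHHO} that for non-smooth coefficients
no general theorem connects one-way equations with the wave equation. Without
one, the scattering seen in a one-way model need not be that of the true wave.

We prove such a theorem. It keeps the depth regularity of \cite{dHHO} and
needs no lateral regularity. The medium may contain arbitrarily many
interfaces parallel to the principal direction, of any contrast and with any
measurable cross-section, so that transverse scattering is a leading order
effect at all frequencies.

To describe the result, consider $c(z,x)^{-2}\pa_t^2u-\pa_z^2u-\Delta_xu=f$,
where $z$ is depth and $x\in\R^d$. The Laplace transform in time turns this
into $(L-\pa_z^2)\hat u=\hat f$ with $L=s^2c^{-2}-\Delta_x$. The flux-normalized
one-way equations and the recomposed wave are
\[
 (\pm\pa_z+L^{1/2})\psi^\pm=\tfrac12L^{-1/4}\hat f,\qquad
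 \hat u_0=L^{-1/4}(\psi^++\psi^-).
\]
If $c$ does not depend on $z$, then $u_0=u$. In general the square of the
vertical slowness at frequency $\la$ is the self-adjoint operator
$Q=c^{-2}+\la^{-2}\Delta_x$. Let $f=e^{i\la t}F$ be switched on at $t=0$, with
an envelope $F$ of size one, smooth in $t$, and lying in the spectral subspace
$Q>p^2$ for some $p>0$. Theorem \ref{main} gives
\begin{equation}\label{intro}
 \|\pa_t(u-u_0)\|_{L^2(t<T)}\le C\big(\omega(1/\la)+\la^{-3/4}\big)
 \quad\text{if}\quad T\,\|\pa_z\log c\|_\infty<p,
\end{equation}
where $\omega$ is the modulus of continuity of $z\mapsto\pa_zc\in L^\infty(\R^d)$.
The wave $\pa_tu$ itself is in general of size one. The bound on $T$ is the
least time in which a ray with vertical slowness $p$ can become horizontal. At
later times the estimate persists as long as the true wave stays away from
horizontal directions. Variable density and lateral anisotropy are allowed.

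\begin{remark}[{\bf Earlier results on directional decomposition}]
The decoupling method is due to Taylor \cite{Taylor}. Stolk \cite{Stolk} proved
that a damped one-way equation approximates acoustic waves microlocally, and de
Hoop and Holman \cite{dHH} gave error estimates. De Hoop \cite{dH} treated the
coupling of the two directions by a Bremmer series. These works use
pseudodifferential calculus in the lateral variables, hence lateral smoothness.

Defining the square root by spectral theory is a known idea \cite{GDW,JdH}, and
so are the flux normalization and the resulting reciprocity \cite{dH,Wap}.
Ehrhardt, Gl\"uck, Petrov and Tappe \cite{EGPT} proved well-posedness of the
square-root equation for absorbing, laterally measurable media that are
piecewise constant in the principal direction. We know of no earlier proof that
one-way solutions approximate true waves in a general class of laterally
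non-smooth media varying with depth. We do not study the further passage from
the square root to its narrow-angle approximation.
\end{remark}

\begin{remark}[{\bf Regularity and the absence of rays}]
Wave packet parametrices such as that of Smith \cite{Smith} follow the rays of
$C^{1,1}$ coefficients. Our media have no rays. Nor does $Q$ have a spectral
gap between steep and horizontal waves, as the classical adiabatic theorem
would require. We rely instead on one observation. On true waves and on one-way
waves alike, a function of $Q$ can be replaced by a scalar Fourier multiplier in
$z$, and such a multiplier almost commutes with every lateral operator that is
continuous in $z$. On waves the lateral calculus thus becomes commutative, and
the scalar WKB cancellation takes place. This is related to the averaging of
commutators in gapless adiabatic theory \cite{AE}. We also use the positive
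commutator method \cite{Hor} and frequency truncation of the coefficients as in
\cite{Smith}.
\end{remark}

Section 2 contains the assumptions and the notation. In Section 3 we solve the
one-way equations and compare their solutions with the true wave at a fixed high
frequency. In Section 4 we return to the time domain, bound the rate at which
waves change direction, and prove the main theorem and its sharpness. We end
with a consequence for the inverse analysis of medium regularity.

\section{The wave equation: function spaces and\\ coefficient regularity}

Let $t,z\in\R$ and $x\in\R^d$ with any $d\ge1$. The operators $\dv$ and $\grad$
act in $x$, $\nabla$ is the gradient in $(z,x)$, and a dot denotes $\pa_z$. We
consider
\begin{equation}\label{wave}
 \kappa\,\pa_t^2u-\pa_z(b\,\pa_zu)-\dv(a\grad u)=bf,\qquad
 u=f=0\ \text{ for }t<0,
\end{equation}
and write $\ba=\operatorname{diag}(b,a)$.

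\begin{assumption}
The functions $\kappa,b$ and the symmetric $d\times d$ matrix $a$ are real and
measurable in $(z,x)$, and the following hold:
\begin{enumerate}
\item $c_0\le\kappa,b,a\le c_0^{-1}$ for some $c_0>0$.
\item $\dot\kappa$ and $\dot\ba$ are bounded.
\item $\|\dot\kappa(z)-\dot\kappa(z')\|_{L^\infty(\R^d)}
 +\|\dot\ba(z)-\dot\ba(z')\|_{L^\infty(\R^d)}\le\omega(|z-z'|)$, where $\omega$
 is concave, $\omega(0+)=0$ and, without loss of generality, $\omega(h)\ge h$.
\end{enumerate}
\end{assumption}
We put
\[
 m=\frac\kappa b,\qquad\beta=\frac{\dot b}{2b},\qquad
 \ell=\tfrac12\big(\|\dot\kappa/\kappa\|_\infty
 +\|\ba^{-1/2}\dot\ba\,\ba^{-1/2}\|_\infty\big).
\]
For the equation of the introduction, $\ell=\|\pa_z\log c\|_\infty$.

\begin{remark}
The acoustic equation with variable density and compressibility has the form
(\ref{wave}) in any coordinates whose $z$-lines are orthogonal to the level sets
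of $z$. Curved layers are therefore covered locally. For the $D''$ layer, $z$ is
angular distance and the radius is a lateral variable. Interfaces that cut
across the $z$-lines are excluded by (ii).
\end{remark}

\begin{example}
Assumption 1 holds for $\kappa=\sum_{l=1}^N\kappa_l(z,x)1_{E_l}(x)$, and
similarly $b$ and $a$, where $(E_l)$ is any measurable partition of $\R^d$ and
the $\kappa_l\ge c_0$ are bounded in $C^2$. On bounded depth intervals it also
holds for speeds in the class $c_0+C^1([0,\infty),H^{1+r}(\R^d))$, $d\le2$, of
\cite{dHHO}.
\end{example}

We write $\|\cdot\|$ for $L^2$-norms and operator norms, and
\[
 \ip vw_z=\int b(z,x)\,v\bar w\,dx,\qquad\ip vw=\int\ip vw_z\,dz,\qquad
 (v,w)=\ip v{\bar w}.
\]
Adjoints refer to these weighted products, and \emph{symmetric} refers to the
bilinear form $(\cdot,\cdot)$. Constants in $C$, $O(\cdot)$ and $\simeq$ are
independent of depth, frequency and data.

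Let $A(z)\ge0$ be the self-adjoint operator with
$\ip{Av}w_z=\int a\grad v\cdot\grad\bar w\,dx$ and form domain $H^1(\R^d)$. For
$s=\sigma+i\tau=|s|e^{i\vartheta}$, $\sigma>0$, put $L(z,s)=s^2m+A$. Then
\begin{equation}\label{accr}
 \re e^{-i\vartheta}\ip{Lv}v_z=\frac\sigma{|s|}
 \big(|s|^2\ip{mv}v_z+\ip{Av}v_z\big).
\end{equation}
The Laplace transform of (\ref{wave}) reads
$\ip{\pa_z\hat u}{\pa_zy}+\ip{L\hat u}y=\ip{\hat f}y$ for $y\in H^1(\R^{1+d})$.
By (\ref{accr}) and the Lax--Milgram lemma it has a unique solution
$\hat u=\cR(s)\hat f$ in $H^1$. The operator $\cR(s)$ is symmetric. We have the
usual energy estimates
\begin{gather}
 |s|\,\|\cR(s)\hat f\|+\|\nabla\cR(s)\hat f\|\le C\sigma^{-1}\|\hat f\|,
 \label{Rbound}\\
 \|\pa_tu(t)\|+\|\nabla u(t)\|\le C\int_0^t\|f(t')\|\,dt'.\label{energy}
\end{gather}
An additional source $\nabla\cdot\mathbf g$, vanishing for $t\le0$, contributes
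$C\int_0^t\|\pa_t\mathbf g\|\,dt'$ to (\ref{energy}), by an integration by parts
in time.

Finally, for real $\tau\ne0$ and $p>0$ let
\[
 Q(z,\tau)=m-\tau^{-2}A\le\sup m,\qquad\Pi_p(\tau)=1_{(-\infty,p^2]}(Q).
\]
In a homogeneous medium $Q=c^{-2}-|\xi|^2/\tau^2$. Thus $\Pi_p$ selects the
nearly horizontal and the evanescent part of a wave.

\section{One-way evolution}

Subsections 3.1 and 3.2 use only parts (i) and (ii) of Assumption 1.

\subsection{Square root at frozen values of $s$ and $z$}

By (\ref{accr}), $e^{-i\vartheta}L$ is m-accretive and invertible. The
principal powers of $L$ are given, for $0<\gamma<1$ and $v\in D(L)$, by
\begin{equation}\label{powers}
 L^{-\gamma}=\frac{\sin\pi\gamma}\pi\int\mu^{-\gamma}(L+\mu)^{-1}d\mu,\qquad
 L^\gamma v=L^{\gamma-1}Lv.
\end{equation}
The integral may be taken along any ray in the closed convex sector spanned by
$1$ and $s^2$, since this sector contains the numerical range of $L$. We set
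\begin{gather*}
 G=L^{1/4},\qquad\Gamma=L^{1/2},\qquad S=\re(s^2)m+A,\qquad
 \Lambda=|S|+\sigma|s|,\\
 \|\psi\|_+^2=|s|^2\|\Lambda^{-1/4}\psi\|^2+\|\Lambda^{1/4}\psi\|^2 .
\end{gather*}

\begin{lemma}\label{equiv}
For $|\gamma|\le1$ we have
$\|L^\gamma v\|\simeq\|\Lambda^\gamma v\|\simeq\|(L^*)^\gamma v\|$. The domain of
$G$ and of $G^*$ is $H^{1/2}(\R^d)$, and
\[
 |s|\,\|G^{-1}\psi\|+\|\grad G^{-1}\psi\|+|s|^{1/2}\|\psi\|\le C\|\psi\|_+ .
\]
\end{lemma}
\begin{proof}
We have $L=S+2i\sigma\tau m$, and $\sigma|s|\,\|v\|\le C\|Lv\|$ by (\ref{accr}).
Hence $\|Lv\|\simeq\|\Lambda v\|$, and likewise for $L^*=L(\bar s)$. Kato's form
of the Heinz inequality \cite{Kato} states that if $X,Y$ are m-accretive,
$D(Y)\subset D(X)$ and $\|Xv\|\le C_0\|Yv\|$, then
$\|X^\gamma v\|\le CC_0^\gamma\|Y^\gamma v\|$ for $0\le\gamma\le1$, with an
absolute constant $C$. This proves the first assertion for $\gamma\ge0$, and
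duality gives it for $\gamma<0$. Since $S\ge-C|s|^2$, we have
$\|\Lambda^{1/2}v\|+|s|\,\|v\|\simeq\|\grad v\|+|s|\,\|v\|$. Interpolation
identifies the domains. The last inequality now follows, using also
$\|\psi\|^2\le C\|\Lambda^{-1/4}\psi\|\,\|\Lambda^{1/4}\psi\|$.
\end{proof}

We extend $\ip{\Gamma\psi}\phi_z=\ip{G\psi}{G^*\phi}_z$ to
$H^{1/2}\times H^{1/2}$. The factor $G^{-1}$ is large on horizontal waves. The
next lemma shows that $\Gamma$ damps them strongly enough to compensate.

\begin{lemma}\label{damp}
For all $\psi\in H^{1/2}(\R^d)$ we have
$\re\ip{\Gamma\psi}\psi_z\ge C^{-1}\sigma|s|^{-1}\|\psi\|_+^2$.
\end{lemma}
\begin{proof}
By density let $\psi\in D(L)$. Put $y_r=(L+e^{2i\vartheta}r^2)^{-1}\psi$. Then
(\ref{powers}) gives $\Gamma\psi=\frac2\pi e^{i\vartheta}\int_0^\infty Ly_r\,dr$,
and by (\ref{accr})
\begin{align*}
 \re e^{i\vartheta}\ip{Ly_r}\psi_z
 &=\cos\vartheta\,\ip{Ly_r}{Ly_r}_z+r^2\re e^{-i\vartheta}\ip{Ly_r}{y_r}_z\\
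 &\ge C^{-1}\sigma|s|^{-1}\big(\|\Lambda y_r\|^2+|s|^2r^2\|y_r\|^2\big).
\end{align*}
The vector $\tilde y_r=(\Lambda+r^2)^{-1}\psi
=(\Lambda+r^2)^{-1}(L+e^{2i\vartheta}r^2)y_r$ satisfies
$\|\tilde y_r\|\le C\|y_r\|$ and $\|\Lambda\tilde y_r\|\le C\|\Lambda y_r\|$. By
the spectral theorem,
$\int_0^\infty(\|\Lambda\tilde y_r\|^2+|s|^2r^2\|\tilde y_r\|^2)\,dr
\simeq\|\psi\|_+^2$.
\end{proof}

\subsection{One-way equations at fixed frequency}

Let $D=\pa_z+\beta$, which is formally skew-adjoint for $\ip\cdot\cdot$. For
$f\in L^2(\R^{1+d})$ the one-way equations and the recomposed wave are
\begin{equation}\label{oneway}
 (\pm D+\Gamma)\psi^\pm=\tfrac12G^{-1}f,\qquad
 \cR_0(s)f=G^{-1}(\psi^++\psi^-).
\end{equation}
A solution is an element $\psi^\pm$ of $\mathcal F=L^2(\R,H^{1/2})$ such that
\[
 \mp\ip{\psi^\pm}{D\phi}+\ip{\Gamma\psi^\pm}\phi=\tfrac12\ip{G^{-1}f}\phi
 \qquad\text{for all }\phi\in\mathcal F\cap H^1(\R,L^2).
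\]

\begin{proposition}\label{wp}
The equations (\ref{oneway}) have unique solutions, and
\[
 \int\|\psi^\pm\|_+^2\,dz\le C\sigma^{-2}\|f\|^2.
\]
On a half-line $\pm(z-z_0)<0$, the solution $\psi^\pm$ depends only on the source
and the coefficients there. The operator $\cR_0(s)$ is symmetric, holomorphic in
$\sigma>0$, and
\begin{equation}\label{R0bound}
 |s|\,\|\cR_0(s)f\|+\|\grad\cR_0(s)f\|\le C\sigma^{-1}\|f\|.
\end{equation}
\end{proposition}
\begin{proof}
We use Lions' lemma \cite[Chapter III, Theorem 1.1]{Lions}: the existence part
of the Lax--Milgram lemma, with its estimate, holds for a form that is
continuous in its first argument and coercive on the subspace of test functions.
Coercivity follows from $\re\ip\phi{D\phi}=0$ and Lemma \ref{damp}. By Lemma
\ref{equiv}, $|\ip{G^{-1}f}\phi_z|\le C|s|^{-1}\|f\|\,\|\phi\|_+$. This gives a
solution with the stated bound, and (\ref{R0bound}) follows from Lemma
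\ref{equiv}.

Suppose that $\psi\in\mathcal F$ and $bD\psi\in\mathcal F'$, and let $\psi_n$ be
mollifications of $\psi$ in $z$. Since $b$ is Lipschitz in $z$, Friedrichs' lemma
gives $bD\psi_n\to bD\psi$ in $\mathcal F'$. For two such functions we therefore
have $\pa_z\ip\psi\phi_z=\ip{D\psi}\phi_z+\ip\psi{D\phi}_z$, and the same holds
locally in $z$. If $(D+\Gamma)\psi=0$ for $z<z_0$, then $\ip\psi\psi_z$ is
non-increasing and integrable there, so it vanishes. The other sign is
analogous. This proves uniqueness and the assertion on half-lines.

The operators $G^{-1}$ and $\Gamma$ are symmetric because $L$ is. If $\phi^-$
solves the second equation with source $f'$, the product rule yields
$(G^{-1}f,\phi^-)=(\psi^+,G^{-1}f')$. Hence $\cR_0$ is symmetric. By
(\ref{powers}) and Lemma \ref{equiv}, the form $\Gamma$ on $\mathcal F$ is
locally bounded and holomorphic in $s$. A Neumann series then shows that the
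solutions are holomorphic.
\end{proof}

For a time-dependent source $f\in L^2$ vanishing for $t<0$, we define the
\emph{one-way approximation} $u_0$ by $\hat u_0=\cR_0(s)\hat f$. By
(\ref{R0bound}) and the Paley--Wiener theorem it is causal: its values for $t<T$
depend only on those of $f$, and $\|\pa_tu_0\|_{L^2(t<T)}\le C_T\|f\|_{L^2(t<T)}$.
In a homogeneous medium $\cR$ and $\cR_0$ both have the kernel
$\frac12\Gamma^{-1}e^{-|z-z'|\Gamma}$, so $u_0=u$.

\subsection{Comparison with the true wave at high frequency}

\paragraph{Rescaled notation:} Let $s=1+i\tau$, $\tau\ge1$, and
\begin{gather*}
 h=1/\tau,\qquad\zeta=ih\pa_z,\qquad\eps=\eps(\tau)=\omega(h)+h^{3/4},\\
 M=h^2L=-Q+hm_1,\qquad m_1=(2i+h)m .
\end{gather*}
Thus $\zeta$ is the vertical slowness, positive on down-going waves. Put
$\|v\|_1=\|v\|+h\|\nabla v\|$, with $\grad$ in place of $\nabla$ for functions of
$x$ alone, and $\|v\|_*=\|v\|+\|M^{-1/4}v\|$. A family $B(z)$ of operators on
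$L^2(\R^d)$ is called \emph{regular} if $\|B(z)\|\le C$ and
$\|B(z)-B(z')\|\le C\omega(|z-z'|)$, uniformly in $h$. Three facts will be needed.

\begin{description}
\item[Fact A:] Let $g\in\Cc(\R)$. If $B$ is regular, then
$[g(\zeta),B]=O(\omega(h))$ on $L^2(\R^{1+d})$. If $B$ is Lipschitz, the
commutator is $O(h)$. If $\dot B$ is regular, then
\[
 [g(\zeta),B]=ih\dot B\,g'(\zeta)+O(h\omega(h)).
\]
Indeed, $g(\zeta)v(z)=\int k(z')v(z-hz')\,dz'$ with a Schwartz function $k$. Use
Taylor's formula and $\omega(h|z'|)\le(1+|z'|)\omega(h)$.

\item[Fact B:] Let $\Phi\in\Cc(\R)$, or $\Phi(q)=(\mu_0-q)^{-1}$ with
$\mu_0\ge1+\sup m$. Then $\Phi(Q)$ and $\pa_z\Phi(Q)$ are regular, and
$h\grad\Phi(Q)$ and $\tau\pa_\tau\Phi(Q)$ are bounded.

To see this, let $R=(M+\mu)^{-1}$. Differentiation of the weak form of
$(M+\mu)Rv=v$ gives
\begin{multline}\label{dR}
 \ip{\dot Rv}y_z=2\ip{\beta MRv}{R^*y}_z\\
 -h^2\int\big(s^2\dot\kappa\,Rv\,\overline{R^*y}
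 +\dot a\grad Rv\cdot\grad\overline{R^*y}\big)\,dx .
\end{multline}
With $s=i\tau$, that is $M=-Q$, the same formula holds for $(\mu-Q)^{-1}$. For
$\mu$ in a bounded set this resolvent is bounded and Lipschitz in $z$ as a map
from $\|\cdot\|$ to $\|\cdot\|_1$, and by (\ref{dR}) its derivative is regular.
The constants are bounded by powers of $|\im\mu|^{-1}$, and are finite at
$\mu=\mu_0$. Moreover $\tau\pa_\tau Q=2(m-Q)$. The claims now follow from the
Helffer--Sj\"ostrand formula \cite[Theorem 8.1]{DS},
$\Phi(Q)=-\pi^{-1}\int\bar\pa\tilde\Phi(\mu)(\mu-Q)^{-1}d^2\mu$, where
$\tilde\Phi\in\Cc(\mathbb C)$ extends $\Phi$ and
$\bar\pa\tilde\Phi=O(|\im\mu|^\infty)$.

Let $p'<p$. Taking $\Phi=0$ on $(-\infty,p'^2]$ and $\Phi=1$ on $[p^2,\sup m]$,
we obtain for $\tau,\tau'\ge1$
\begin{equation}\label{shift}
 \|\Pi_{p'}(\tau')v\|\le C\|\Pi_p(\tau)v\|
 +C\frac{|\tau-\tau'|}{\max(\tau,\tau')}\|v\|.
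\end{equation}

\item[Fact C:] For $\Phi\in\Cc(0,\infty)$ put
$\Phi_\gamma(q)=e^{i\pi\gamma}q^\gamma\Phi(q)$, and let $\rho=(\mu_0-Q)^{-1}$.
Then
\begin{gather}
 \Phi(Q)M^\gamma=\Phi_\gamma(Q)+O(h^{3/4})\qquad
 (\gamma=-\tfrac14,\tfrac14,\tfrac12),\tag{C1}\\
 \big\|\big(\pa_z(\Phi(Q)M^{1/2})-\pa_z\Phi_{1/2}(Q)\big)v\big\|
 \le Ch^{3/4}\|v\|_*,\tag{C2}\\
 \big\|\big(\pa_z(\rho M^{1/2})\big)v\big\|\le Ch^{-1/4}\|v\|_* .\tag{C3}
\end{gather}
Also, $\rho M^{1/4}$ and $\rho M^{1/2}$ are bounded, and $M^{-1/4}=O(h^{-1/4})$.

For the proof we use (\ref{powers}) on the ray $\mu=ir$. Since $\im M=2hm$, we
have $\|R\|\le C(h+r)^{-1}$ and $\|MR\|\le C$. This bounds $M^{-1/4}$, and by
Lemma \ref{equiv} and interpolation $\|M^{1/4}R\|\le C(h+r)^{-3/4}$. As
$\|w\|_1^2\le C\|w\|(\|w\|+\|Mw\|)$, formula (\ref{dR}) yields
\[
 \|\dot Rv\|\le C(h+r)^{-7/4}\|v\|_*\quad(r\le1),\qquad
 \|\dot R\|\le Cr^{-1}\quad(r\ge1).
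\]
The resolvent identity gives
\[
 \Phi(Q)M^\gamma-\Phi_\gamma(Q)=h\,\frac{\sin\pi\gamma}\pi
 \int_0^{i\infty}\mu^\gamma\,\Phi(Q)(\mu-Q)^{-1}m_1R\,d\mu .
\]
Since $0\notin\supp\Phi$, Fact B shows that $\Phi(Q)(\mu-Q)^{-1}$ and its
$z$-derivative are $O((1+r)^{-1})$. This proves (C1), and also (C2) because
$\int_0^1r^{1/2}(h+r)^{-7/4}dr\le Ch^{-1/4}$. Finally, $\rho M^\gamma$ is a
multiple of $\int\mu^{\gamma-1}\rho MR\,d\mu$ for $\gamma>0$. Writing
$\rho MR=\rho(1-\mu R)$ for $r\le1$ and $\rho MR=(1-\mu_0\rho+h\rho m_1)R$ for
$r\ge1$ gives the remaining bounds.
\end{description}

We will argue by duality, with two sources $f,f'$ of norm at most one. For the
rest of this subsection let $u=\tau\cR(s)f$. Then $\|u\|_1\le C$ and
\begin{equation}\label{helm}
 \cH(u,y):=\ip{h\pa_zu}{h\pa_zy}+\ip{Mu}y=h\ip fy\qquad(y\in H^1).
\end{equation}
Let $\psi^\pm$ be $h^{-1/2}$ times the solutions of (\ref{oneway}) with source
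$f'$. Then $\tau\cR_0f'=M^{-1/4}(\psi^++\psi^-)$, and $\|\psi^\pm\|_*\le C$ by
Proposition \ref{wp} and Lemma \ref{equiv}. Let $B$ be one of $\Phi(Q)$,
$\Phi(Q)M^{1/2}$, $\rho$, $\rho M^{1/2}$, with $\Phi$ as in Fact C. It is
Lipschitz in $z$, and $B^*$ maps $L^2$ into $H^1$. We may thus test the one-way
equations with $B^*(\phi/b)$, $\phi\in\Cc$, and obtain
\begin{equation}\label{dB}
 h\pa_z(B\psi^\pm)=\mp BM^{1/2}\psi^\pm+h(\dot B-B\beta)\psi^\pm
 \pm\tfrac h2BM^{-1/4}f'.
\end{equation}

\begin{lemma}[Dispersion relation]\label{shell}
Let $g,\Phi\in\Cc(\R)$ and let $w$ be one of $u,\bar u,\psi^+,\psi^-$. Then, in
$L^2(\R^{1+d})$,
\begin{equation}\label{disp}
 g(\zeta)\big(\Phi(Q)-\Phi(\zeta^2)\big)w=O(h^{3/4}).
\end{equation}
Moreover, $g(\zeta)\psi^\pm=O(h^{3/4})$ if $\supp g\subset\{\pm\zeta<0\}$.
\end{lemma}
\begin{proof}
Conjugation commutes with $Q$ and reverses $\zeta$, so we may omit $\bar u$.
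Choose $\mu_0$ so large that $\mu_0-1$ exceeds $m$, the support of $\Phi$, and
$\zeta^2$ on $\supp g$.

\emph{Claim 1:} $g(\zeta)\big((\zeta^2-\mu_0)\rho+1\big)w=O(h^{3/4})$.

There is $w_1$ with
\[
 h\pa_z(\rho w)=w_1+O(h^{3/4}),\qquad h\pa_zw_1=\rho Mw+O(h^{3/4}).
\]
For $w=\psi^\pm$ take $w_1=\mp\rho M^{1/2}\psi^\pm$ and use (\ref{dB}) and Fact C.
For $w=u$ take $w_1=\rho h\pa_zu$ and test (\ref{helm}) with $\rho(\phi/b)$. The
claim follows since $h\pa_z=-i\zeta$, the multiplier $\zeta g(\zeta)$ is bounded,
and $\rho M=1-\mu_0\rho+O(h)$.

\emph{Claim 2:} (\ref{disp}) holds.

Let $n\in\Cc(\R)$ be real and equal to $(\mu_0-\zeta^2)^{-1}$ on $\supp g$. Claim
1 for $gn$ says that $g(\zeta)(\rho-n(\zeta))w=O(h^{3/4})$. By Fact A,
$(\rho-n(\zeta))e^{i\theta n(\zeta)}g(\zeta)w=O(h^{3/4})$, with a constant growing
polynomially in $\theta\in\R$. Since $\rho$ is self-adjoint, Duhamel's formula
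gives a bound of the same kind for $(e^{i\theta\rho}-e^{i\theta n(\zeta)})g(\zeta)w$.
Now write $\Phi(q)=\Psi((\mu_0-q)^{-1})$ with $\Psi\in\Cc$, integrate against
$\hat\Psi(\theta)$, and commute $g(\zeta)$ with $\Phi(Q)$.

For the last assertion choose $\Phi\in\Cc(0,\infty)$ with $\Phi(\zeta^2)=1$ on
$\supp g$. Apply $g(\zeta)/|\zeta|$ to (\ref{dB}) with $B=\Phi(Q)$. By (C1) and
(\ref{disp}) we get $(\zeta/|\zeta|\mp1)g(\zeta)\psi^\pm=O(h^{3/4})$.
\end{proof}

If $g$ is a constant plus a test function, Fact A and (\ref{helm}) give
$\cH(g(\zeta)u,y)=O(h)\|y\|_1$. With $y=g(\zeta)u$ we obtain
\begin{equation}\label{ell}
 \|g(\zeta)u\|_1\le C_1\|g(\zeta)u\|+O(h),
\end{equation}
where $C_1$ is independent of $g$. Given $p>0$, fix
$\zeta_1>\max(p,2C_1,\sup\sqrt m)$ and two real \emph{cutoffs associated with $p$}:
\begin{itemize}
\item an even $W\in\Cc(\{|\zeta|>p/2\})$ with $W=1$ for $p\le|\zeta|\le\zeta_1$;
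\item $\chi\in\Cc(p^2/4,\infty)$ with $\chi(\zeta^2)=1$ near $\supp W$.
\end{itemize}
Note that $\|(1-\chi(Q))v\|\le C\|\Pi_pv\|$ and $\Pi_{p/2}\chi(Q)=0$.

\begin{lemma}\label{two}
The two ways of measuring the horizontal part of $u$ are comparable:
\[
 \|(1-W(\zeta))u\|_1\le C\|\Pi_pu\|+Ch^{3/4},\qquad
 \|\Pi_{p/2}u\|\le C\|1_{[-p,p]}(\zeta)u\|+Ch^{3/4}.
\]
\end{lemma}
\begin{proof}
Write $1-W=g_0+g_\infty$, with supports in $|\zeta|\le p$ and $|\zeta|\ge\zeta_1$.
Since $\zeta_1>2C_1$, (\ref{ell}) gives $\|g_\infty(\zeta)u\|_1=O(h)$. We have
$g_0(\zeta)=\Phi(\zeta^2)$ for a test function $\Phi$ supported in
$(-\infty,p^2]$. So the first inequality follows from (\ref{disp}) and
(\ref{ell}). The second follows from
$W(\zeta)u=\chi(Q)W(\zeta)u+O(h^{3/4})$.
\end{proof}

We now show that the one-way wave, with its horizontal part removed, solves the
wave equation when tested against true waves. Put
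\[
 J=\chi_{-1/4}(Q),\qquad K=\chi_{1/4}(Q),\qquad v=J(\psi^++\psi^-).
\]
By (C1), $v=\chi(Q)\,\tau\cR_0f'+O(h^{3/4})$.

\begin{lemma}[Consistency]\label{cons}
We have $v\in H^1(\R^{1+d})$ and $|\cH(v,y)|\le Ch\|y\|_1$ for all $y\in H^1$. For
$y=W(\zeta)\bar u$,
\[
 h^{-1}\cH(v,y)=\ip{f'}y+O(\eps).
\]
\end{lemma}
\begin{proof}
Fact B and (\ref{dB}) show that $v\in H^1$. Let $E=JM^{1/2}$. Insert (\ref{dB})
with $B=J$ into $\cH(v,y)$; the two source terms cancel. Integrate the terms
$\mp\ip{E\psi^\pm}{h\pa_zy}$ by parts and use (\ref{dB}) with $B=E$. Since
$MJ-JM=h[m_1,J]$, the result is
\begin{align*}
 h^{-1}\cH(v,y)&=\ip{JM^{1/4}f'}y+I_++I_-,\\
 I_\pm&=\ip{[m_1,J]\psi^\pm}y\pm\ip{(\dot E+2\beta E-E\beta)\psi^\pm}y
 +\ip{(\dot J-J\beta)\psi^\pm}{h\pa_zy}.
\end{align*}
By (C1) and (C2) we may replace $JM^{1/4}$, $E$, $\dot E$ by $\chi(Q)$, $K$,
$\dot K$, with error $O(h^{3/4})\|y\|$. All operators are then regular, and the
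bound on $\cH(v,y)$ follows.

Let $y=W(\zeta)\bar u$, and write $\equiv$ for equality up to $O(\eps)$. By Lemma
\ref{shell}, $\ip{\chi(Q)f'}y\equiv\ip{f'}y$. It remains to prove $I_\pm\equiv0$.
For regular $B$ and $g,\Phi\in\Cc$, Fact A and (\ref{disp}) give the rule
\begin{equation}\label{rule}
 \ip{\Phi(Q)B\psi^\pm}{g(\zeta)\bar u}\equiv
 \ip{B\psi^\pm}{\bar\Phi(\zeta^2)g(\zeta)\bar u}\equiv
 \ip{B\Phi(Q)\psi^\pm}{g(\zeta)\bar u}.
\end{equation}
The first relation uses (\ref{disp}) for $\bar u$. For the second, move the
multiplier through $bB$ and use (\ref{disp}) for $\psi^\pm$. In particular the
term with $[m_1,J]$ is negligible.

In the same way, the last part of Lemma \ref{shell} allows us to replace
$h\pa_zy=-i\zeta y$ by $\mp i|\zeta|y$ in $I_\pm$. Define $g\in\Cc$, with the same
support as $W$, by $W=\overline{\chi_{-1/4}(\zeta^2)}\,g$. Then
$-i|\zeta|W=\overline{\chi_{1/4}(\zeta^2)}\,g$, and (\ref{rule}) yields
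\[
 \pm I_\pm\equiv\ip{(\dot KJ+K\dot J)\psi^\pm}{g(\zeta)\bar u}
 +\ip{(2\beta KJ-K\beta J-KJ\beta)\psi^\pm}{g(\zeta)\bar u}.
\]
The second term is negligible by (\ref{rule}). In the first,
$\dot KJ+K\dot J=\pa_z\chi^2(Q)$. Choose $\Phi\in\Cc$ with $\Phi(\zeta^2)=1$ on
$\supp W$ and $\Phi(1-\chi^2)=0$. Differentiating the last identity gives
\[
 \Phi(Q)\,\pa_z\chi^2(Q)=\big(\pa_z\Phi(Q)\big)\big(1-\chi^2(Q)\big).
\]
By (\ref{rule}) the factor $\Phi(Q)$ on the left may be inserted, and the
right-hand side is negligible because $(1-\chi^2(\zeta^2))g=0$.
\end{proof}

These lemmas combine to the comparison theorem at fixed frequency.

\begin{theorem}\label{freq}
Under Assumption 1, for every $p>0$ there is $C$ such that for $s=1+i\tau$,
$\tau\ge1$, and all $f\in L^2(\R^{1+d})$,
\[
 \|s(\cR(s)-\cR_0(s))f\|\le C\big(\eps(\tau)\|f\|+\|\Pi_p(\tau)f\|
 +\|\Pi_p(\tau)\,s\cR(s)f\|\big).
\]
\end{theorem}
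\begin{proof}
Let $\|f\|=\|f'\|=1$. By the symmetry of $\cR_0$ and $\chi(Q)$,
\[
 (\tau\cR_0f,f')=(f,\tau\cR_0f')=(f,v)+O(\|\Pi_pf\|+h^{3/4}).
\]
By (\ref{helm}), $(f,v)=h^{-1}\cH(u,\bar v)=h^{-1}\cH(v,\bar u)$. Split
$\bar u=W(\zeta)\bar u+(1-W(\zeta))\bar u$. Lemmas \ref{cons} and \ref{two} give
$h^{-1}\cH(v,\bar u)=(u,f')+O(\eps+\|\Pi_pu\|)$. Take the supremum over $f'$.
\end{proof}

\section{Decomposition of time-dependent waves}

We consider \emph{modulated sources} $f=e^{i\la t}F$, where $\la\ge2$ and the
envelope $F\in H^\infty(\R,L^2(\R^{1+d}))$ vanishes for $t<0$. It may depend on
$\la$ and need not have any regularity in space. Its norm in $H^k(\R,L^2)$ is
denoted by $|F|_k$. From now on $h=1/\la$, and $\zeta$, $Q$, $\Pi_p$ refer to the
frequency $\la$. We fix $T>0$; constants may depend on it.

Let $V=e^{-i\la t}\pa_tu$ and $P=-h^2\nabla\cdot\ba\nabla-\kappa$. Then
\begin{equation}\label{env}
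 2i\kappa\,\pa_tV+h^{-1}PV=b(iF+h\pa_tF)-h\kappa\,\pa_t^2V .
\end{equation}
Since $\pa_t$ and $\pa_t-i\la$ commute with the wave operator, (\ref{energy})
gives
\begin{equation}\label{envb}
 \|\pa_t^jV(t)\|_1\le C_j|F|_{j+1},\qquad\|u(t)\|\le Ch|F|_1\qquad(t\le T).
\end{equation}
By (\ref{env}), $V(t)$ solves (\ref{helm}) with a source of norm at most
$C|F|_3$. Hence Lemma \ref{two} applies to $\pa_tu(t)$ at each time $t\le T$.

Sources that violate the dispersion relation hardly radiate.

\begin{lemma}\label{nonres}
Let $g\in\Cc(\R)$ be even, let $\Phi$ be a constant plus a test function, and
suppose that $g(\zeta)\Phi(\zeta^2)=0$. Then the wave with source
$e^{i\la t}\Phi(Q)g(\zeta)F$ satisfies $\|e^{-t}\pa_tu\|\le Ch^{3/4}|F|_2$.
\end{lemma}
\begin{proof}
Let $s_0=1+i\la$. By (\ref{disp}), $g(\zeta)\Phi(Q)s_0\cR(s_0)=O(h^{3/4})$.
Transposition and Fact A give $s_0\cR(s_0)\Phi(Q)g(\zeta)=O(h^{3/4})$. For
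$s=1+i\tau$ the identity $\cR(s)=(1-(s^2-s_0^2)\cR(s)m)\cR(s_0)$ and
(\ref{Rbound}) give the same bound with an extra factor $(1+|\tau-\la|)^2$.
Plancherel's theorem completes the proof.
\end{proof}

The next statement replaces ray theory. However strong the lateral scattering,
vertical slowness changes at rate at most $\ell$.

\begin{proposition}\label{prop}
Let $\zeta_0\in\R$ and $0<p'<p-\ell T$. There are $C,k$ such that
$1_{\{|\zeta-\zeta_0|\le p\}}(bF)=0$ implies
\[
 \sup_{t\le T}\|1_{\{|\zeta-\zeta_0|\le p'\}}\pa_tu(t)\|\le C\omega(h)|F|_k .
\]
If $\kappa,\ba$ belong to the H\"older space $C^{1+\alpha}(\R,L^\infty(\R^d))$,
with any $\alpha>0$, then $\omega(h)$ may be replaced by $h^\alpha$.
\end{proposition}
\begin{proof}
By (\ref{energy}) we may assume that $h$ is small. Fix an integer $N$ and
$\ell_1>\ell$ with $p'+\ell_1T<p$. Define $\eta>0$ by $p-2N\eta=p'+\ell_1T$, and
put $p_j=p-2j\eta$. We normalize $|F|_k=1$, with $k$ large depending on $N$.

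\emph{Claim 1:} We may assume that multiplication by $\kappa$ and $\ba$ moves the
$\zeta$-spectrum by at most $\eta$.

Apply $\phi(\zeta/\eta)$ to $\kappa$ and $\ba$, where $\phi\in\Cc(-1,1)$ is real,
even and equal to $1$ near $0$, and keep the right-hand side $bf$. The
coefficients change uniformly by $O(h\omega(h))$, respectively $O(h^{1+\alpha})$,
and their $z$-derivatives by $O(\omega(h))$. So the new coefficients satisfy
Assumption 1 uniformly, with modulus $C\omega$ and with $\ell$ at most $\ell_1$.
Since $\pa_t^2u$ and $\nabla\pa_tu$ are $O(\la)$, estimate (\ref{energy}) and the
sentence following it show that $\pa_tu$ changes by $O(\omega(h))$, respectively
$O(h^\alpha)$.

\emph{Claim 2:} Let $\Theta_j(t)$ be the projection onto
$|\zeta-\zeta_0|\le p_j-\ell_1t$. For $j\le N$, $t\le T$ and each fixed $n$,
\[
 \|\Theta_j(t)\pa_t^nV(t)\|_1\le C\omega(h)^{j/2}.
\]

For $j=0$ this is (\ref{envb}). Assume it for $j$, and put
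$\delta=\omega(h)^{j/2}$. It suffices to treat $n=0$, since $\pa_t^nV$
corresponds to the envelope $\pa_t^nF$. Choose a smooth non-increasing $w$, equal
to $1$ on $(-\infty,p_{j+1}]$ and to $0$ on $[p_j-\eta,\infty)$, such that
$\sqrt{-ww'}$ is smooth. Consider the multipliers
\[
 Z=w(|\zeta-\zeta_0|+\ell_1t),\quad g=\sqrt{-ww'}\,(|\zeta-\zeta_0|+\ell_1t),
 \quad g_1=\operatorname{sgn}(\zeta-\zeta_0)\,g .
\]
Their symbols are test functions, with $ZZ_t=-\ell_1g^2$ and $ZZ_\zeta=-g_1g$.
If one of them is applied to (\ref{env}), the source disappears, and by Claim 1
only $\Theta_j\pa_t^nV$, $n\le2$, enter. Hence for $Y=ZV$, $gV$, $g_1V$ Fact A
gives $PY=O(h\delta)$ in the norm dual to $\|\cdot\|_1$, so that
\begin{equation}\label{equi}
 h^2\int\ba\nabla Y\cdot\nabla\bar Y=\int\kappa|Y|^2+O(h\delta^2).
\end{equation}
Here and below integrals are over $(z,x)$. The expansion in Fact A gives more
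precisely, with $\dot P=-h^2\nabla\cdot\dot\ba\nabla-\dot\kappa$,
\[
 2i\kappa\,\pa_t(ZV)+h^{-1}PZV=2i\kappa Z_tV-i\dot PZ_\zeta V+O(\omega(h)\delta).
\]
Pair this with $ZV$, take imaginary parts, and move multipliers by Fact A:
\[
 \frac d{dt}\int\kappa|ZV|^2=-2\ell_1\int\kappa|gV|^2
 +\re\int\dot Pg_1V\,\overline{gV}+O(\omega(h)\delta^2).
\]
We have $\int\kappa|g_1V|^2=\int\kappa|gV|^2+O(h\delta^2)$. By the definition of
$\ell$ and (\ref{equi}), the term with $\dot P$ is therefore at most
$2\ell_1\int\kappa|gV|^2+O(h\delta^2)$. As $V(0)=0$, it follows that
$\|ZV\|^2\le C\omega(h)\delta^2$, and by (\ref{equi}) the same holds for
$\|ZV\|_1^2$. This proves Claim 2.

Now take $N=2$ for the first assertion. For the second, $\omega(h)$ is bounded by
a positive power of $h$, and we take $N$ large.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let Assumption 1 hold, and let $p>0$ and $0<T_1<T$. There are $C,k$ such that for
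every modulated source $f=e^{i\la t}F$ the solution $u$ of (\ref{wave}) and its
one-way approximation $u_0$ satisfy
\begin{multline}\label{mainest}
 \|\pa_t(u-u_0)\|_{L^2(t<T_1)}\\
 \le C\Big(\big(\omega(1/\la)+\la^{-3/4}\big)|F|_k+\|\Pi_pF\|
 +\|\Pi_p\pa_tu\|_{L^2(t<T)}\Big).
\end{multline}
If $\ell T<p$, the estimate holds without the last term.
\end{theorem}
\begin{proof}
Let $\delta$ denote the bracket in (\ref{mainest}), and let $W,\chi$ be the
cutoffs associated with $p$. Take a smooth $\varphi(t)$ equal to $1$ for
$t\le T_1$ and to $0$ for $t\ge T$. Let $u_1$ be the wave with source
\[
 f_1=\varphi f+2\varphi'\chi(Q)m\,\pa_tu .
\]
By (\ref{envb}), $f_1$ is modulated, with an envelope satisfying
$|F_1|_1\le C|F|_k$. Since $f_1=f$ for $t<T_1$ and both solution operators are
causal, it suffices to estimate the one-way error for $f_1$.

The wave $\varphi u-u_1$ has the source
$2\varphi'(1-\chi(Q))m\,\pa_tu+\varphi''mu$. By Lemma \ref{two}, Fact A and
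(\ref{envb}), this equals $(1-\chi(Q))W(\zeta)\,2\varphi'm\,\pa_tu+O(\delta)$ in
$L^2$. Lemma \ref{nonres} and (\ref{Rbound}) give
$\|e^{-t}\pa_t(\varphi u-u_1)\|\le C\delta$. As $\Pi_{p/2}\chi(Q)=0$, we conclude
that
\[
 \|e^{-t}\Pi_{p/2}f_1\|+\|e^{-t}\Pi_{p/2}\pa_tu_1\|\le C\delta .
\]
Now use Plancherel's theorem on the line $s=1+i\tau$. For $|\tau-\la|\le\la/2$
apply Theorem \ref{freq} with $p/4$, and pass from $\Pi_{p/4}(\tau)$ to
$\Pi_{p/2}(\la)$ by (\ref{shift}). For the other $\tau$ use (\ref{Rbound}) and
(\ref{R0bound}). In both ranges the additional term is at most
$Ch|\tau-\la|\,\|\hat f_1(s)\|$, which contributes $Ch|F_1|_1$. This proves
(\ref{mainest}).

Suppose that $\ell T<p$. The source $e^{i\la t}\Pi_pF$ contributes at most
$C\|\Pi_pF\|$ to $\pa_tu$ and to $\pa_tu_0$, so we may assume $\Pi_pF=0$. Choose
$p_1,p_2$ with $p_1<p$ and $0<p_2<p_1-\ell T$, and an even $g\in\Cc(-p,p)$ equal
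to $1$ on $[-p_1,p_1]$. Then $F=\Phi(Q)F$ for some $\Phi\in\Cc$ with
$g(\zeta)\Phi(\zeta^2)=0$. Split
\[
 F=b^{-1}g(\zeta)bF+b^{-1}(1-g(\zeta))bF .
\]
The first part is $\Phi(Q)g(\zeta)F+O(h)\|F\|$, and Lemma \ref{nonres} applies.
Proposition \ref{prop} with $\zeta_0=0$ applies to the second. Together they give
$\|1_{[-p_2,p_2]}(\zeta)\pa_tu\|_{L^2(t<T)}\le C\eps(\la)|F|_k$. By Lemma
\ref{two} the same bound holds for $\Pi_{p_2/2}\pa_tu$. It remains to use
(\ref{mainest}) with $p_2/2$ in place of $p$.
\end{proof}

For general finite energy waves, the theorem says that the error is smoother
than the wave.

\begin{corollary}\label{sob}
Suppose in addition that $\omega(h)=O(h^\alpha)$ as $h\to0$, where
$0<\alpha\le3/4$. Let $f\in L^2(\R^{2+d})$ vanish for $t<0$ and satisfy
$\int|\tau|^{2\alpha}\|\Pi_p(\tau)\hat f(i\tau)\|^2d\tau<\infty$. Then
\[
 \pa_t(u-u_0)\in H^\alpha_{\rm loc}\big((-\infty,p/\ell),L^2(\R^{1+d})\big).
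\]
\end{corollary}
\begin{proof}
Let $T_1<T$ and $\ell T<p'<p$. Take $\theta\in\Cc(\R)$, positive on $(0,1)$ and
zero elsewhere, and put $\theta_\la=e^{i\la t}\theta$. The convolution
$\theta_\la*f$ is a modulated source. Its envelope $F_\la$ satisfies
$\int|F_\la|_k^2\,d\la\le C\|f\|^2$ and, by (\ref{shift}),
$\int_2^\infty\la^{2\alpha}\|\Pi_{p'}(\la)F_\la\|^2d\la<\infty$. Put
$e=\pa_t(u-u_0)$. Theorem \ref{main}, and conjugation for negative $\la$, give
\[
 \int_{t<T_1}\int(1+|\la|)^{2\alpha}\|\theta_\la*e(t)\|^2\,d\la\,dt<\infty .
\]
The inner integral is equivalent to $\|\theta(t-\cdot)e\|_{H^\alpha}^2$.
\end{proof}

The role of the depth regularity in Theorem \ref{main} is sharp. The obstruction
is Bragg reflection.

\begin{proposition}\label{sharp}
Let $0\le\alpha<1$, $p=1/2$, $T_1=5$ and $T=6$. There is a medium with $\ba=I$
that satisfies (i), (ii) and $\ell T<p$, and also (iii) with
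$\omega(h)=O(h^\alpha)$ if $\alpha>0$, with the following property. There are
sources $e^{int}F_n$, with $|F_n|_k$ bounded for each $k$, such that for large $n$
\[
 \|\Pi_pF_n\|+\|\Pi_p\pa_tu\|_{L^2(t<T)}\le Cn^{-1},\qquad
 \|\pa_t(u-u_0)\|_{L^2(t<T_1)}\ge C^{-1}n^{-\alpha}.
\]
\end{proposition}
\begin{proof}
Let $B_n\subset\R^d$ be disjoint unit balls with centers $x_n$. Take non-zero,
non-negative test functions $\theta$ on $(0,1)$, $F^0$ on $(0,1)\times(-1,0)$ and
$\phi$ on the unit ball. For small $\delta>0$ put
\[
 \kappa_n(z)=1+\delta n^{-1-\alpha}\theta(z)\cos2nz,\qquad
 F_n=e^{-inz}F^0(t,z)\phi_n(x),\qquad\phi_n=\phi(\cdot-x_n).
\]
Let $\kappa=\kappa_n$ for $x\in B_n$ and $\kappa=1$ elsewhere. This medium has the
stated regularity, and $\ell\le C\delta$.

Let $w$ be the causal solution of
$(\kappa_n\pa_t^2-\pa_z^2)w=e^{in(t-z)}F^0$, and $w^0$ the one with $1$ in place
of $\kappa_n$. Both are $O(n^{-1})$ in $L^2$, so (\ref{energy}) gives
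$\pa_tu=\phi_n\pa_tw+O(n^{-1})$. Since $(Q-\kappa_n)\phi_n=n^{-2}\Delta\phi_n$ and
$\kappa_n\ge1/2$, we have $\Pi_p\phi_n=O(n^{-2})$. This proves the first
estimate.

The source lies in $z<0$ and the heterogeneity in $z>0$. By Proposition \ref{wp},
$\psi^-$ vanishes for $z>0$, and for $z<0$ both $\psi^\pm$ are those of the
homogeneous medium. There $u_0$ is the free wave, so that
\[
 \pa_t(u-u_0)=\phi_n\pa_t(w-w^0)+O(n^{-1})\qquad(z<0).
\]
Write $w-w^0=w^1+w^2$, where
\[
 (\pa_t^2-\pa_z^2)w^1=(1-\kappa_n)\pa_t^2w^0,\qquad
 (\kappa_n\pa_t^2-\pa_z^2)w^2=(1-\kappa_n)\pa_t^2w^1 .
\]
Energy estimates give $\|\pa_t^2w^1\|\le C\delta n^{1-\alpha}$ and then
$\|\pa_tw^2\|\le C\delta^2n^{-2\alpha}$. By d'Alembert's formula,
$\pa_tw^0=e^{in(t-z)}Y(t-z)$ for $z>0$, where
$Y(t)=\frac12\int F^0(t+z',z')\,dz'\ge0$ is supported in $(0,2)$. For $z<0$ the
same formula gives
\[
 \pa_tw^1=-\frac i4\,\delta n^{-\alpha}e^{in(t+z)}
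 \Big(\int\theta(z')Y(t+z-2z')\,dz'+O(n^{-1})\Big).
\]
The integral does not vanish identically on $-1<z<0$, $t<5$. So the error is at
least $C^{-1}\delta n^{-\alpha}-C\delta^2n^{-2\alpha}-Cn^{-1}$, with $C$
independent of $\delta$. Choose $\delta$ small.
\end{proof}

Thus the rate $\la^{-\alpha}$ is optimal for $\alpha\le3/4$, and the case
$\alpha=0$ shows that Lipschitz continuity in depth does not suffice. The term
$\la^{-3/4}$ comes from the branch point of the roots at horizontal directions.
We do not know whether it can be improved.

\paragraph{Consequences for inverse regularity analysis:}
Assume only the bounds (i) and (ii), and let the source be down-going, in the
sense that $bF$ has its $\zeta$-spectrum in $(p,\infty)$. Observe the up-going
part of $\pa_tu$, with $\zeta$ in a bounded negative interval, up to a time
$T<p/\ell$. If the medium is $C^{1+\alpha}$ in depth, Proposition \ref{prop} shows
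that this part is $O(\la^{-\alpha})$, and this holds for every $\alpha>0$. Slower
decay therefore proves a lack of depth regularity, since no lateral roughness
can produce it. Lateral roughness leaves its imprint on the forward-going wave
instead. By Theorem \ref{main}, the one-way equations reproduce that imprint up to
an error that vanishes at high frequency.

\end{document}
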